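\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\GF}{GF}

\begin{document}

\title[Merit factors of quadratic-character arrays]{A short elementary proof of the merit factor formulas for quadratic-character arrays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schmidt determined the asymptotic merit factors of Legendre arrays and of quadratic-residue arrays under all rotations. We derive both formulas from one short fourth-moment computation. The proof is self-contained. It needs neither Weil's bound, nor an estimate for exponential sums over polytopes, nor the one-dimensional case as an input.
\end{abstract}

\maketitle

\section{The theorem and its earlier proofs}

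Let $A=(a_{ij})$ be a real $M\times N$ array, indexed by $0\le i<M$ and $0\le j<N$ and extended by zero. Its aperiodic autocorrelations are
\[
C_A(u,v)=\sum_{i,j}a_{ij}a_{i+u,j+v}.
\]
The array is \emph{binary} if its $MN$ entries are all $\pm1$, and its \emph{merit factor} is then
\[
F(A)=\frac{(MN)^2}{\sum_{(u,v)\ne(0,0)}C_A(u,v)^2}.
\]
For real $s,t$, the \emph{rotation} $A_{s,t}$ is the $M\times N$ array whose $(i,j)$ entry is
\[
a_{(i+\lfloor Ms\rfloor)\bmod M,\ (j+\lfloor Nt\rfloor)\bmod N}.
\]

Let $p$ and $q$ be odd primes, not necessarily distinct. A \emph{Legendre array} is a binary $p\times q$ array $X$ with $x_{ij}=(\frac ip)(\frac jq)$ whenever $ij\ne0$. A \emph{quadratic-residue array} is a binary $p\times p$ array $Y$ with $y_{ij}=\chi(i\alpha_1+j\alpha_2)$ whenever $(i,j)\ne(0,0)$. Here $\chi$ is the quadratic character of $\GF(p^2)$ and $\alpha_1,\alpha_2$ is any basis over $\GF(p)$. In both cases the remaining signs are arbitrary. Put
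\[
\varphi(s)=\tfrac12+8\bigl(|s|-\tfrac14\bigr)^2=(1-2|s|)^2+(2|s|)^2 .
\]
The two main theorems of \cite{S} are the following.

\begin{theorem}[Schmidt]\label{main}
Let $-\frac12<s,t\le\frac12$.
\begin{enumerate}
\item[(a)] For any sequence of $p\times q$ Legendre arrays $X$ with $q/p^2\to0$ and $p/q^2\to0$,
\[
\frac1{F(X_{s,t})}\longrightarrow
\bigl(\tfrac23+\varphi(s)\bigr)\bigl(\tfrac23+\varphi(t)\bigr)-1 .
\]
\item[(b)] For any sequence of $p\times p$ quadratic-residue arrays $Y$ with $p\to\infty$,
\[
\frac1{F(Y_{s,t})}\longrightarrow \tfrac19+\varphi(s)\varphi(t).
\]
\end{enumerate}
\end{theorem}

In both families the largest limiting merit factor is $36/13$, at $|s|=|t|=\frac14$.

\subsection*{Earlier proofs}
Schmidt deduces (a) from the known formula for Legendre sequences \cite{HJ,SJP}. For (b) he extends the interpolation method of H{\o}holdt and Jensen \cite{HJ} to four grids of roots of unity. He uses Weil's bound for character sums and quotes several evaluations of sums of rational functions over roots of unity.

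The simplest previous proof that I know is that of Katz \cite[Theorem 1.5(i)]{K}. It carries the method of Jedwab, Katz and Schmidt \cite{JKS} to every dimension and to boxes of general size. Its main terms are easy counts, but its error term rests on two substantial inputs. One is Weil's bound. The other is an $\ell^1$ estimate for exponential sums over the solutions of $n_1+n_2=n_3+n_4$ in a box. Already in one dimension \cite[Lemma 2.2]{JKS}, that estimate is proved by a case decomposition and an induction on polynomial weights. G\"unther and Schmidt \cite{GS} obtain it instead from bounds for Lebesgue constants of polyhedra.

\subsection*{What is new}
Only the proof is new. It removes both of these inputs.
\begin{itemize}
\item We expand the fourth power at each point of the torus and integrate afterwards. The error term then factors, and the $\ell^1$ estimate is replaced by the bound for a geometric series.
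\item That step loses only logarithms, so any power saving in the quartic character sum suffices. Weil's bound is replaced by a short count of cubic polynomials.
\end{itemize}
The two simplifications are independent, so the first also shortens the proof for a reader who prefers to quote Weil's bound.

The ingredients have antecedents. In one variable, identity \eqref{shift} below is the interpolation formula used in \cite{CGPS}. Klurman, Lamzouri and Munsch \cite{KLM} combined it with Weil's bound to compare the moments of Fekete polynomials with those of a sum with random signs; see also \cite{Mos,BKS}. We borrow this idea in several variables, but need no limiting random process. The main terms we obtain are those of \cite{JKS,K}. The bound in Lemma~\ref{four} goes back, for prime fields, to Davenport \cite{D}, and we prove it by Mordell's averaging method \cite{M1,M2}. No result from any of these papers is assumed.

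\section{Four shifts of the quadratic character}

Let $\F$ be a finite field of odd order $Q$, and let $\chi$ be its quadratic character, with $\chi(0)=0$. Thus $\chi$ is multiplicative and $\sum_x\chi(x)=0$. Call a quadruple \emph{paired} if it splits into two pairs of equal entries. In a quadruple that is not paired, some entry differs from the other three.

\begin{lemma}\label{four}
For $k_1,\dots,k_4\in\F$, the sum $S=\sum_{x\in\F}\chi(x+k_1)\cdots\chi(x+k_4)$ equals $Q-1$ or $Q-2$ if $(k_1,\dots,k_4)$ is paired. Otherwise $|S|\le3Q^{3/4}+1$.
\end{lemma}

\begin{proof}
The paired case is clear. Otherwise we may assume that $k_4$ differs from $k_1,k_2,k_3$. For a polynomial $h$ write $T(h)=\sum_{y\in\F}\chi(h(y))$. The substitution $x=1/y-k_4$, with $y\ne0$, gives $S=T(g)-1$, where $g$ is the cubic
\[
g(y)=\prod_{i=1}^3\bigl(1+(k_i-k_4)y\bigr).
\]
If $g$ has a triple root, then $T(g)=0$. So assume it does not, and fix two distinct roots of $g$.

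Choose $h$ uniformly from the $Q^4$ polynomials of degree at most $3$. By interpolation, its values at up to four distinct points are independent and uniform. Hence $\chi(h(y_1))\cdots\chi(h(y_4))$ has mean zero unless $(y_1,\dots,y_4)$ is paired. There are at most $3Q^2$ paired quadruples, so
\[
\sum_hT(h)^4\le 3Q^6 .
\]
On the other hand, $T(h)=\pm T(g)$ whenever $h(y)=\lambda g(uy+v)$ with $\lambda u\ne0$. A given $h$ arises from at most six of these $Q(Q-1)^2$ triples $(\lambda,u,v)$. Indeed, the map $y\mapsto uy+v$ is determined by the ordered pair of roots of $h$ that it sends to the two fixed roots of $g$, and then $\lambda$ is determined too. Therefore $\frac16Q(Q-1)^2\,T(g)^4\le3Q^6$, which gives $|T(g)|\le3Q^{3/4}$.
\end{proof}

It follows that, for any complex numbers $(c_k)_{k\in\F}$,
\begin{equation}\label{moment}
\begin{split}
\frac1Q\sum_{x\in\F}\Bigl|\sum_kc_k\chi(x+k)\Bigr|^4
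={}&2\Bigl(\sum_k|c_k|^2\Bigr)^2+\Bigl|\sum_kc_k^2\Bigr|^2-2\sum_k|c_k|^4\\
&+O\Bigl(Q^{-1/4}\Bigl(\sum_k|c_k|\Bigr)^4\Bigr),
\end{split}
\end{equation}
with an absolute implied constant. To see this, expand the left side. By Lemma~\ref{four} it equals, up to the stated error, the sum of $c_{k_1}c_{k_2}\overline{c_{k_3}c_{k_4}}$ over the paired quadruples. The three possible pairings give the first two terms. They count each constant quadruple three times, which the third term corrects.

\section{The fourth moment on the torus}

Write $e(x)=e^{2\pi\sqrt{-1}\,x}$. Integrals and norms are taken over $(\R/\Z)^d$, which has measure $1$. We need the next result for $d=1$ and $d=2$.

\begin{proposition}\label{norm}
Let $\F$ have order $Q=p^d$ and basis $\alpha_1,\dots,\alpha_d$ over $\GF(p)$. For $n\in\Z^d$ put $[n]=\sum_jn_j\alpha_j$. Given real $s_1,\dots,s_d$ with $|s_j|\le\frac12$, let
\[
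r_j=\lfloor ps_j\rfloor,\qquad B=\prod_{j=1}^d\{r_j,\dots,r_j+p-1\},\qquad
f(\theta)=\sum_{n\in B}\chi([n])\,e(n\cdot\theta).
\]
Then, with an implied constant depending only on $d$,
\[
\frac{\|f\|_4^4}{Q^2}=2-2\Bigl(\frac23\Bigr)^d+\prod_{j=1}^d\varphi(s_j)
+O\Bigl(\frac1p+\frac{(\log p)^{4d}}{Q^{1/4}}\Bigr).
\]
\end{proposition}

\begin{proof}
\emph{Reduction to \eqref{moment}.}
Fix a nontrivial additive character $\psi$ of $\F$ and put $G=\sum_k\chi(k)\psi(k)$. Then
\begin{equation}\label{gauss}
G\chi(a)=\sum_{k\in\F}\chi(k)\psi(ak)\qquad(a\in\F).
\end{equation}
For $a\ne0$ this is a change of variable, and for $a=0$ both sides vanish. Parseval's identity applied to \eqref{gauss} gives $|G|^2=Q$.

Let $\Lambda=(\frac1p\Z/\Z)^d$. For $k\in\F$ define $k^*\in\Lambda$ by $\psi(k[n])=e(n\cdot k^*)$ for all $n\in\Z^d$. The map $k\mapsto k^*$ is additive and injective, so it is a bijection onto $\Lambda$. Put
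\[
D(\theta)=\frac1Q\sum_{n\in B}e(n\cdot\theta),\qquad c_k=c_k(\theta)=D(\theta+k^*).
\]
By \eqref{gauss}, $Gf(\theta)=Q\sum_k\chi(k)D(\theta+k^*)$. Replacing $\theta$ by $\theta-x^*$ and $k$ by $x+k$ gives
\begin{equation}\label{shift}
G\,f(\theta-x^*)=Q\sum_kc_k\,\chi(x+k)\qquad(x\in\F).
\end{equation}
Translation does not change $\|f\|_4$, so
\begin{equation}\label{average}
\frac{\|f\|_4^4}{Q^2}=\int\frac1Q\sum_{x\in\F}\Bigl|\sum_kc_k\chi(x+k)\Bigr|^4d\theta .
\end{equation}
It remains to integrate the four terms on the right of \eqref{moment}.

\smallskip
\emph{The error term.}
Let $\langle y\rangle$ be the distance from $y$ to $\Z$. Summing geometric series gives
\[
|D(\theta)|\le\prod_{j=1}^d\min\Bigl(1,\frac1{2p\langle\theta_j\rangle}\Bigr).
\]
For each integer $\ell\ge0$, at most two of the $p$ numbers $p\langle\theta_j+i/p\rangle$, $0\le i<p$, lie in $[\ell,\ell+1)$. Hence, for every $\theta$,
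\begin{equation}\label{l1}
\sum_k|c_k|\le\Bigl(2+\sum_{\ell=1}^p\frac1\ell\Bigr)^d\le(3+\log p)^d .
\end{equation}

\smallskip
\emph{The main terms.}
Summing a trigonometric polynomial over its translates by $\Lambda$ multiplies the terms with frequency in $p\Z^d$ by $Q$ and removes all other terms. The only frequency of $|D|^2$ in $p\Z^d$ is $0$, and its coefficient is $1/Q$. Thus
\begin{equation}\label{l2}
\sum_k|c_k|^2=1 .
\end{equation}

Let $\Delta(y)=\max(0,1-|y|)$. Counting the representations $m=n+n'$ with $n,n'\in B$ gives
\[
D(\theta)^2=\frac1Q\sum_{m\in\Z^d}\rho(m)\,e(m\cdot\theta),\qquad
\rho(m)=\prod_{j=1}^d\Delta\Bigl(\frac{m_j-(2r_j+p-1)}p\Bigr).
\]
By Parseval's identity,
\begin{equation}\label{l4}
\int\sum_k|c_k|^4\,d\theta=Q\,\|D^2\|_2^2
=\Bigl(\frac1p\sum_{i\in\Z}\Delta(i/p)^2\Bigr)^d
=\Bigl(\frac23+\frac1{3p^2}\Bigr)^d .
\end{equation}
Summing $D^2$ over its translates gives $\sum_kc_k^2=\sum_{m\in p\Z^d}\rho(m)e(m\cdot\theta)$. By Parseval's identity again,
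\begin{equation}\label{square}
\int\Bigl|\sum_kc_k^2\Bigr|^2d\theta
=\prod_{j=1}^d\sum_{\ell\in\Z}\Delta\Bigl(\ell-\frac{2r_j-1}p\Bigr)^2
=\prod_{j=1}^d\varphi(s_j)+O(1/p).
\end{equation}
For the last step, note that $(2r_j-1)/p=2s_j+O(1/p)$, and that $\sum_\ell\Delta(\ell-y)^2$ is a periodic Lipschitz function of $y$ which equals $(1-|y|)^2+|y|^2$ for $|y|\le1$.

Substituting \eqref{moment} into \eqref{average} and using \eqref{l1}--\eqref{square} proves the proposition.
\end{proof}

\section{Proof of Theorem \ref{main}}

For an array $A$ put $P_A(\theta)=\sum_{i,j}a_{ij}e(i\theta_1+j\theta_2)$. The Fourier coefficients of $|P_A|^2$ are the numbers $C_A(u,v)$. So a binary $M\times N$ array satisfies
\begin{equation}\label{merit}
1+\frac1{F(A)}=\Bigl(\frac{\|P_A\|_4}{\sqrt{MN}}\Bigr)^4 .
\end{equation}
If an array $E$ has $K$ entries $\pm1$ and all other entries $0$, then
\[
\|P_E\|_4^4\le\|P_E\|_\infty^2\,\|P_E\|_2^2\le K^3 .
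\]
By the triangle inequality, replacing $K$ entries of $A$ by $0$ changes $\|P_A\|_4$ by at most $K^{3/4}$. This does not affect the limit of the right side of \eqref{merit}, provided that $K^3/(MN)^2\to0$.

\smallskip
(a) In $X_{s,t}$, replace the $K=p+q-1$ arbitrary signs by $0$. This is permitted because
\[
\frac{K^3}{(pq)^2}\le4\Bigl(\frac p{q^2}+\frac q{p^2}\Bigr)\longrightarrow0 .
\]
Up to a factor of modulus $1$, the resulting polynomial is $f_1(\theta_1)f_2(\theta_2)$. Here $f_1$ and $f_2$ are the polynomials of Proposition~\ref{norm} with $d=1$ and $\alpha_1=1$, for $(p,s)$ and $(q,t)$ respectively. The $L^4$ norm of this product is $\|f_1\|_4\|f_2\|_4$. The hypotheses force $p,q\to\infty$, so
\[
1+\frac1{F(X_{s,t})}\longrightarrow\bigl(\tfrac23+\varphi(s)\bigr)\bigl(\tfrac23+\varphi(t)\bigr).
\]

(b) In $Y_{s,t}$, replace the one arbitrary sign by $0$. Up to a factor of modulus $1$, the resulting polynomial is the $f$ of Proposition~\ref{norm} with $d=2$ and $(s_1,s_2)=(s,t)$. Hence
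\[
1+\frac1{F(Y_{s,t})}\longrightarrow2-\tfrac89+\varphi(s)\varphi(t)=\tfrac{10}9+\varphi(s)\varphi(t).
\]
This proves the theorem. \qed

\medskip
All estimates above are uniform in the rotation, the basis and the arbitrary signs. The only cost of avoiding Weil's bound is in the rate of convergence, which is not part of Theorem~\ref{main}. Quoting that bound in Lemma~\ref{four} would replace $Q^{1/4}$ by $Q^{1/2}$ in Proposition~\ref{norm}. For $d=2$ this gives the error $O(p^{-1}(\log p)^8)$ that appears in the proof in \cite{S}.

\end{document}
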